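# Scope-Bounded Reachability in Valence Systems via Short Witnesses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Valence systems are automata whose storage mechanism is described by a graph. They include multi-pushdown systems and vector addition systems. Shetty, Krishna, and Zetzsche defined scope-bounded runs for this model, placed the resulting reachability problem in PSPACE, and classified its complexity according to the graph.

We give a simpler proof. If a scope-bounded run exists, then there is one in which every context reduces to a word of polynomial length. An algorithm can therefore simulate the storage letter by letter. This one algorithm yields the PSPACE, P, and NL upper bounds.

We also prove the lower bounds, and find that one of them depends on whether a reduction may exchange two equal letters. If it may, the published classification holds in full. If it may not, everything holds except one hardness claim, which we refute.

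## 1 Introduction

Reachability is undecidable for automata with two stacks, so one often searches only among runs of a restricted shape. In a *scope-bounded* run, every pushed symbol is popped within $k$ further visits to its stack. La Torre, Napoli, and Parlato [7] proved that reachability along such runs is PSPACE-complete.

Shetty, Krishna, and Zetzsche [10] extended the notion to valence systems over graph monoids and showed that the problem stays in PSPACE for all graphs. Their proof cuts contexts into blocks of unbounded length and develops a rewriting system on blocks. It then replaces blocks and contexts by finite abstractions, lifts the rewriting system to these, and tests cancellation of abstractions with pushdown automata.

**Contribution.** We show that the blocks need not be abstracted, because they can be made short. Draw an arc between any two letters that cancel. If the number of crossings is minimal, the arcs between two contexts form one nested bundle. The two sides of a bundle describe a path in a product of two finite automata, and a shortest such path serves equally well (Theorem 5.5). Hence only polynomially many letters ever wait for their partners, and the algorithm just keeps them in lists (Proposition 6.1). This is the whole PSPACE proof.

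Counting the configurations of the same algorithm gives the P and NL bounds. With three short reductions, we obtain both classification theorems of [10]. The algorithm also shows that one hardness claim of [10] needs a slightly more permissive definition than the one printed there (Proposition 4.3). We use no result of [10].

**Related work.** To our knowledge, [10] contains the only earlier proof of these theorems. It builds on the block decompositions of Meyer, Muskalla, and Zetzsche [9]. Our bundles correspond to their blocks, and Lemma 5.4 takes the place of [10, Theorem 5.2]. From [10] we also take the window of recent contexts, the use of minimal and maximal vertices for the P bound, and the ideas of unary queue encodings and padding contexts for hardness.

The other tools are classical. Arc diagrams are standard for right-angled Artin groups [4], where similar uncrossing arguments occur [6]. Saturation goes back to Benois [2] and is also used in [9, 10]. Shortening both sides of a bundle is a form of the hill-cutting argument for counter and pushdown automata (see, e.g., [11]). For multi-pushdown systems, scope-boundedness can also be treated through tree-width [1, 8].

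## 2 Preliminaries

**Graphs.** A graph $\Gamma=(V,I)$ is a finite set with a symmetric relation. A vertex $v$ is *looped* if $vIv$. A set of vertices is a *clique* if any two distinct members are adjacent. It is *dependent*, or an *anti-clique*, if no two distinct members are adjacent.

**Reductions.** Let $X=\{v^+,v^-\mid v\in V\}$. For $w\in X^*$, the word $\bar w$ is obtained by reversing $w$ and flipping all signs. A letter is *opening* if it is some $v^+$, or some $v^-$ with $v$ looped. There are two kinds of steps on words.

- A *cancellation* deletes a factor $x\bar x$, where $x$ is an opening letter.
- A *swap* exchanges neighboring letters $x\ne y$ whose vertices are related by $I$.

A *reduction* is a sequence of steps that ends in $\varepsilon$. The words that have one are those representing the identity of the graph monoid of $\Gamma$.

A word is *irreducible* if no cancellation applies to it. Cancelling exhaustively in $w$, without swaps, yields its *residue* $\mathrm{red}(w)$. This word is unique, since two cancellations overlap only in a factor $x\bar xx$, where they have the same result.

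**Valence systems.** A valence system $\mathcal A$ over $\Gamma$ is a finite automaton over $X$ with state set $Q$ and two designated states $q_{\mathit{init}},q_{\mathit{fin}}$. Transitions may carry words. For the upper bounds we subdivide them, so that all labels lie in $X\cup\{\varepsilon\}$.

## 3 Scope-bounded runs

We recall the definitions of [10] and single out one point that needs care.

**Contexts and classes.** A word is dependent if its set of vertices is. Repeatedly removing the longest dependent prefix splits a word into its *contexts* $c_1,\dots,c_n$.

The *(weak dependence) classes* of $\Gamma$ are the connected components of its complement. Thus vertices of different classes are adjacent, and every nonempty dependent set lies in one class. If $c_i$ and $c_j$ have the same class and $i\le j$, their *distance* is the number of contexts of that class among $c_{i+1},\dots,c_j$.

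**Scope.** A reduction is *greedy* if it starts by cancelling inside each context until the residue is reached. A word is *$k$-scoped* if it has a greedy reduction in which any two positions that cancel each other lie in contexts at distance at most $k$. This includes the empty word.

> **Bounded scope reachability** ($\mathsf{BSREACH}$)
>
> **Given:** A graph $\Gamma$, a number $k\ge1$ in unary, and a valence system $\mathcal A$ over $\Gamma$.
>
> **Decide:** Does some $k$-scoped word label a path from $q_{\mathit{init}}$ to $q_{\mathit{fin}}$?

We write $\mathsf{BSREACH}(\mathcal G)$ or $\mathsf{BSREACH}(\Gamma)$ if the graph comes from a nonempty class $\mathcal G$ or is fixed. A subscript $k$ means that $k$ is fixed. Hardness refers to logspace reductions.

**Two conventions.** Exchanging two equal neighboring letters does not change a word, but it changes which positions cancel. The *strict* convention forbids this step, as above. The *relaxed* convention admits it as a swap.

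For example, let $u,v$ be adjacent and unlooped, and put $\sharp=v^+v^-$. The least scope of $u^+\sharp\, u^+\sharp\, u^-\sharp\, u^-$ is $3$ under the strict convention and $2$ under the relaxed one.

One definition lets us treat both at once. Vertices $u,v$ are *compatible* if $uIv$, or if $u=v$ and the convention is relaxed. All statements hold under both conventions unless one is named.

**Conditions on graph classes.** These matter only for fixed $k$. An induced subgraph of $\Gamma$ is *strongly induced* if two of its vertices share a class in it exactly when they do so in $\Gamma$.

Write $u\le v$ if every neighbor of $u$ is a neighbor of $v$. Write $u\preceq v$ if moreover $u$ does not come after $v$ in a fixed enumeration of $V$. A *neighbor antichain* is a dependent set that is an antichain for $\preceq$. A class of graphs is *neighbor antichain bounded* if these sets have bounded size.

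## 4 Main results

The two trichotomies below are Theorems 4.1 and 4.3 of [10].

**Theorem 4.1 (Scope bound in input).** *The problem $\mathsf{BSREACH}$ is in PSPACE. Under the relaxed convention, $\mathsf{BSREACH}(\mathcal G)$ is*

1. *NL-complete if no graph in $\mathcal G$ has more than one vertex,*
2. *P-complete if all graphs in $\mathcal G$ are anti-cliques and one has at least two vertices,*
3. *PSPACE-complete in all other cases.*

*Under the strict convention, items 1 and 2 hold as well. Item 3 then holds whenever some graph in $\mathcal G$ has a looped vertex adjacent to another vertex.*

**Theorem 4.2 (Fixed scope bound).** *Fix $k\ge1$, and suppose $\mathcal G$ is neighbor antichain bounded and closed under strongly induced subgraphs. Then $\mathsf{BSREACH}_k(\mathcal G)$ is*

1. *NL-complete if all graphs in $\mathcal G$ are cliques and their size is bounded,*
2. *P-complete if the cliques belonging to $\mathcal G$ have bounded size and $\mathcal G$ contains a non-clique,*
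3. *PSPACE-complete in all other cases.*

The classifications for a single graph follow by letting $\mathcal G$ consist of its strongly induced subgraphs.

**Discussion of results.** The definitions printed in [10] are strict, and item 3 of Theorem 4.1 is stated there without a proviso. However, the reduction for [10, Proposition 7.2] cancels each $u^-$ against the *oldest* pending $u^+$. For unlooped $u$, this requires the relaxed convention. No other reduction can avoid this, by the following result and $\mathrm{NL}\ne\mathrm{PSPACE}$.

**Proposition 4.3.** *Under the strict convention, $\mathsf{BSREACH}(\Gamma)$ is in NL for every clique $\Gamma$ without loops.*

## 5 Short witnesses

In this section we restate the problem in terms of arcs and finite automata, and then bound the length of residues. We consider only nonempty words, since the empty word is handled by a search along $\varepsilon$-transitions.

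**Matchings.** A *matching* of a word partitions its positions into *arcs* $(p,q)$ with $p<q$. Arcs $(p,q)$ and $(p',q')$ *cross* if $p<p'<q<q'$ or vice versa. The matching is *valid* if

- every arc leads from an opening letter $x$ to the letter $\bar x$, and
- crossing arcs have compatible vertices.

**Lemma 5.1.** *A matching is valid if and only if it is the set of pairs cancelled by some reduction.*

*Proof.* Follow a reduction backwards from $\varepsilon$. Each step preserves validity. Undoing a cancellation adds an arc that crosses nothing. Swapping ends of two arcs changes only whether these two cross, and their vertices are compatible. The two ends of a single arc can be swapped only if its vertex is looped, and then both letters are opening.

Conversely, take the arc of a valid matching whose right end is leftmost. It spans a factor $xz\bar x$. Let $v$ be the vertex of $x$. Every position of $z$ starts an arc that crosses this one, so its letter is opening and its vertex is compatible with $v$.

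If $v$ is unlooped, then $x$ can be swapped with every letter of $z$, so we move it across $z$ and cancel. If $v$ is looped, then $x$ can be swapped with every letter of $z\bar x$ other than $x$. We move the copies of $x$ in $z$ past the final $\bar x$, move the first $x$ up to that $\bar x$, cancel, and move the copies back. In both cases the remaining positions are in their original order, and we conclude by induction. ∎

**Automata for residues.** Next, we recall that the residues of a regular language form a regular language.

**Lemma 5.2.** *Given an automaton with $m$ states for $K\subseteq X^*$, one can compute in polynomial time an automaton with $m(|X|+1)$ states for $\mathrm{red}(K)$. If the given automaton uses only one vertex, the transitions of the new one can be recognized in NL.*

*Proof.* Add an $\varepsilon$-transition from $s$ to $s'$ whenever a word with residue $\varepsilon$ leads from $s$ to $s'$. The resulting automaton accepts the words obtainable from $K$ by cancellations. By remembering the last letter read, we restrict it to irreducible words.

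The pairs $(s,s')$ form the least reflexive and transitive relation $E$ that contains the original $\varepsilon$-transitions and satisfies $sEs'$ whenever $s\xrightarrow{x}t\,E\,t'\xrightarrow{\bar x}s'$ for an opening $x$. This relation is computable in polynomial time.

With one vertex, $E$ is reachability between counter values zero in a one-counter system, which keeps a sign in its state if the vertex is looped. Shortest such paths are at most quadratic in the number of states [3, Theorem 2.1], so $E$ is in NL. ∎

A *descriptor* is a tuple $\sigma=(p,f,U,q,g)$, where $p,q\in Q$, the set $U\subseteq V$ is nonempty and dependent, $f\in X$, and $g\in X\cup\{\dashv\}$. Here $g$ announces the first letter of the next context, and $\dashv$ marks the end of the word. Let $K_\sigma$ be the set of words that

- begin with $f$, use only vertices of $U$, and lead from $p$ to $q$ in $\mathcal A$, and
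- unless $g={\dashv}$, contain a vertex distinct from and adjacent to the vertex of $g$.

An automaton with $3|Q|$ states accepts $K_\sigma$. So Lemma 5.2 gives an automaton $\mathcal B_\sigma$ for $\mathrm{red}(K_\sigma)$ whose number of states is
$$N=3|Q|\,(2|V|+1).$$

A *chain* is a sequence of descriptors $\sigma_i=(p_i,f_i,U_i,q_i,g_i)$, $1\le i\le n$, with
$$p_1=q_{\mathit{init}},\qquad (q_i,g_i)=(p_{i+1},f_{i+1})\ \text{ for } i<n,\qquad (q_n,g_n)=(q_{\mathit{fin}},\dashv).$$
The classes of the sets $U_i$ define distances between indices, just as for contexts.

A *witness* consists of a chain, words $r_i$ accepted by $\mathcal B_{\sigma_i}$, and a valid matching of $r_1\cdots r_n$ whose arcs join only words at distance at most $k$.

**Lemma 5.3.** *A nonempty $k$-scoped word leads from $q_{\mathit{init}}$ to $q_{\mathit{fin}}$ if and only if there is a witness.*

*Proof.* The condition on $g_i$ says that the next letter cannot extend the dependent word $c_i\in K_{\sigma_i}$. Hence the sequences $c_1,\dots,c_n$ with $c_i\in K_{\sigma_i}$ for some chain are exactly the context decompositions of the nonempty words leading from $q_{\mathit{init}}$ to $q_{\mathit{fin}}$. A greedy reduction of $c_1\cdots c_n$ consists of cancellations at distance $0$, followed by an arbitrary reduction of $\mathrm{red}(c_1)\cdots\mathrm{red}(c_n)$. Now apply Lemma 5.1. ∎

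**Bundles.** A *bundle* is a set of nested arcs that match a factor $\alpha$ of some $r_i$ with a factor $\bar\alpha$ of some $r_j$, where $i<j$.

**Lemma 5.4.** *In any witness, the matching can be changed so that no arc stays inside one $r_i$, and the arcs between any two words $r_i,r_j$ form a single bundle.*

*Proof.* Among the matchings that make the given chain and words a witness, choose one with the fewest crossings.

Suppose the arcs at neighboring positions $p,p+1$ of $r_i$ cross. Their vertices are compatible and lie in the dependent set $U_i$, so they are the same vertex $v$. If the two letters differed, irreducibility would force them to be $v^-v^+$ with $v$ unlooped. The first arc would then go left and the second right, without crossing. So the letters are equal, and we may exchange their partners. This removes one crossing and preserves validity and distances, contradicting minimality.

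Thus arcs at neighboring positions of $r_i$ never cross. Suppose $(p,q)$ is a shortest arc inside $r_i$. Irreducibility gives $q>p+1$. The arc at $p+1$ then lies inside $(p,q)$ and is shorter, a contradiction.

Now list the positions outside $r_i$ in the order $r_{i+1}\cdots r_n\,r_1\cdots r_{i-1}$. Since the arcs at $p$ and $p+1$ do not cross, the partner of $p+1$ precedes the partner of $p$ in this order. So the partner map is decreasing on $r_i$. Each $r_j$ is an interval of the order, so the positions of $r_i$ with partner in $r_j$ form an interval too. The same holds with $i$ and $j$ exchanged, which gives a bundle. ∎

**Shortening.** Take a witness as in Lemma 5.4 and fix an accepting path for each $r_i$. Consider the bundle between $r_i$ and $r_j$, whose sides are read along $s\xrightarrow{\alpha}s'$ in $\mathcal B_{\sigma_i}$ and $t\xrightarrow{\bar\alpha}t'$ in $\mathcal B_{\sigma_j}$. A word $\beta$ of opening letters is a *substitute* for $\alpha$ if

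- **(S1)** $s\xrightarrow{\beta}s'$ in $\mathcal B_{\sigma_i}$ and $t\xrightarrow{\bar\beta}t'$ in $\mathcal B_{\sigma_j}$, and
- **(S2)** every vertex compatible with all vertices of $\alpha$ is compatible with all vertices of $\beta$.

Replacing $\alpha,\bar\alpha$ by $\beta,\bar\beta$, joined by nested arcs, gives a witness again. Indeed, the new words are accepted by (S1). The chain, and hence every distance, is unchanged. Any other arc crosses either all arcs of the bundle or none, so (S2) preserves validity. The other bundles and their paths are not affected.

**Theorem 5.5.** *If there is a witness, then there is one with $|r_i|\le 2kN^2$ for all $i$.*

*Proof.* Condition (S1) says that $\beta$ leads from $(s,t')$ to $(s',t)$ in the product automaton that runs $\mathcal B_{\sigma_i}$ forwards and $\mathcal B_{\sigma_j}$ backwards with flipped signs. This automaton has $N^2$ states. Hence a shortest such $\beta$ over the letters of $\alpha$ has length less than $N^2$, and it satisfies (S2) trivially. Replace every bundle in this way. Each $r_i$ meets at most $2k$ bundles, one for each other word at distance at most $k$. ∎

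## 6 Decision procedure

**The algorithm.** We guess a witness from left to right. For each class $\gamma$ we keep a list $L_\gamma$, initially empty, of the letters that await their partners. Each entry has an *age*. The algorithm repeats the following steps.

1. Guess the next descriptor $\sigma$ of a chain. Let $\gamma$ be the class of its vertex set.
2. Increase all ages in $L_\gamma$ by one. Reject if an age exceeds $k$.
3. Guess an accepting path of $\mathcal B_\sigma$, one transition at a time. For each letter $x$ on it, do one of the following.
   - *Open:* if $x$ is opening, append it to $L_\gamma$ with age $0$.
   - *Close:* delete an entry $\bar x$ from $L_\gamma$, provided the vertices of all later entries are compatible with the vertex of $x$.

It accepts if the chain is complete and all lists are empty.

**Proposition 6.1.** *$\mathsf{BSREACH}$ is in PSPACE.*

*Proof.* Regard each deletion as an arc $(p,q)$ from the deleted entry to the current letter. The age of the entry is the distance spanned by the arc. The later entries of the list are exactly the left ends of the arcs $(p',q')$ of the same class with $p<p'<q<q'$. Arcs of different classes always have compatible vertices. Thus the accepting computations describe exactly the witnesses.

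A list holds letters from at most $k+1$ words $r_i$. By Theorem 5.5, we may reject whenever a list is longer than $2k(k+1)N^2$. Apart from the lists, we store only the current descriptor and a state of $\mathcal B_\sigma$. Lemma 5.3 and Savitch's theorem finish the proof. ∎

**Special graphs.** For anti-cliques there is nothing to simulate, and for cliques the lists can be stored as numbers.

**Proposition 6.2.** *$\mathsf{BSREACH}$ is in P for anti-cliques, and in NL for graphs with at most one vertex. For fixed $k$, it is in NL for cliques of bounded size.*

*Proof.* By Lemma 5.4, a word with a single context is $k$-scoped exactly when its residue is $\varepsilon$. Over an anti-clique we therefore only have to test whether $q_{\mathit{init}}\,E\,q_{\mathit{fin}}$, with $E$ as in the proof of Lemma 5.2. This gives the first two claims.

In a clique, classes and nonempty dependent sets are singletons. So a descriptor takes logarithmic space, and the transitions of $\mathcal B_\sigma$ can be verified in NL. In an irreducible word over one vertex, all opening letters are equal. Hence a list is described by one letter and one binary number for each of the $k+1$ ages. For bounded $k$ and $|V|$, this takes logarithmic space. ∎

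*Proof of Proposition 4.3.* We argue as for cliques above. Now no vertex is compatible with itself, so each list is a stack of letters $v^+$. Its first entry is the oldest and is the last to be deleted. It therefore suffices to store the length of each list and the age of its first entry. This takes logarithmic space even if $k$ is part of the input. ∎

**Fixed scope bound.** For the remaining upper bound, we draw all substitutes from a small precomputed set.

**Proposition 6.3.** *Let $\mathcal G$ be as in Theorem 4.2. If the cliques belonging to $\mathcal G$ have bounded size, then $\mathsf{BSREACH}_k(\mathcal G)$ is in P.*

*Proof.* Choosing one vertex per class gives a strongly induced clique, so the number of classes is bounded. Let $h$ bound the size of neighbor antichains. For nonempty dependent $M$ with $|M|\le h$, put
$$M^\downarrow=M\cup\{u\mid u\le m\text{ for some }m\in M,\text{ and }u\text{ has no neighbor in }M\},$$
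$$M^\uparrow=\{u\mid m\le u\text{ for some }m\in M\}.$$
There are polynomially many such sets. Each $M^\downarrow$ is dependent. Otherwise it has distinct adjacent members $u,u'$, say with $u'\notin M$. Since $u\le m$ for some $m\in M$, we get $u'Im$, a contradiction.

Let $U$ be nonempty and dependent. Its $\preceq$-maximal and $\preceq$-minimal elements form neighbor antichains $\max U$ and $\min U$. We use two facts.

(a) We have $U\subseteq(\max U)^\downarrow$. So only descriptors whose vertex set has the form $M^\downarrow$ are needed, and we discard the others.

(b) Put $Z=U$ if $|U|=1$, and $Z=(\min U)^\uparrow$ otherwise. Then $U\subseteq Z$, and every vertex compatible with all of $U$ is compatible with all of $Z$. Indeed, if $|U|\ge2$, such a vertex lies outside $U$. It is therefore adjacent to all of $\min U$, and hence to all of $Z$.

Consider every choice of two descriptors, states $s,s',t,t'$, and a set $Z$ that is a singleton or of the form $M^\uparrow$. For each choice, compute one shortest word of opening letters over $Z$ that satisfies (S1), if there is any. This yields a set $D$ of words in polynomial time. By (b), every bundle has a substitute in $D$. So if there is a witness, there is one whose bundles all have their left side in $D$.

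The arcs of a bundle are opened consecutively and closed in reverse order. While the algorithm follows such a witness, each list therefore consists of at most $k(k+1)$ segments, each a prefix of a word in $D$ with a single age. There are polynomially many configurations with lists of this shape. We enumerate them and search among them for an accepting computation. ∎

## 7 Hardness

NL-hardness holds for every graph, since a system with only $\varepsilon$-transitions is an arbitrary directed graph. Three reductions remain.

**Proposition 7.1.** *If $\Gamma$ has distinct non-adjacent vertices $u,v$, then $\mathsf{BSREACH}_k(\Gamma)$ is P-hard for all $k\ge1$.*

*Proof.* Non-emptiness of context-free grammars is P-complete [5]. After erasing terminals and splitting rules, we may assume that all rules have the form $A\to\varepsilon$ or $A\to BC$.

Create states $\mathit{in}_A$ and $\mathit{out}_A$ for each nonterminal. A rule $A\to\varepsilon$ gives a transition $\mathit{in}_A\xrightarrow{\varepsilon}\mathit{out}_A$. A rule $\rho\colon A\to BC$ gives a state $\mathit{mid}_\rho$, two new symbols $\rho_1,\rho_2$, and the transitions
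$$\mathit{in}_A\xrightarrow{\rho_1}\mathit{in}_B,\qquad \mathit{out}_B\xrightarrow{\bar\rho_1}\mathit{mid}_\rho\xrightarrow{\rho_2}\mathit{in}_C,\qquad \mathit{out}_C\xrightarrow{\bar\rho_2}\mathit{out}_A .$$
The start symbol $S$ derives a word exactly when a well-bracketed path leads from $\mathit{in}_S$ to $\mathit{out}_S$.

Give the states $\mathit{in},\mathit{mid},\mathit{out}$ the ranks $0,1,2$. We claim that a path whose label is trivial in the free group on the symbols is well-bracketed and does not end at a lower rank than it starts.

We use induction on its length. An initial $\varepsilon$-transition raises the rank. Any other nonempty such path has the form $e\pi e'\pi'$, where the transitions $e,e'$ have inverse labels and the paths $\pi,\pi'$ have trivial labels. If $e$ carried $\bar\rho_i$, then $\pi$ would lead from the target of $\bar\rho_i$ to the source of $\rho_i$. It would thus lower the rank, against the induction hypothesis. So $e$ carries some $\rho_i$, and $e\pi e'$ is well-bracketed and raises the rank. The claim follows.

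Finally, replace the $j$-th symbol by $z_j=(u^+)^jv^+(u^+)^j$ and its inverse by $\bar z_j$. A word over $u,v$ is $k$-scoped exactly when its residue is $\varepsilon$. Well-bracketed labels give residue $\varepsilon$, whichever loops are present. Conversely, a word with residue $\varepsilon$ is trivial in the free group on $u,v$. The $z_j$ freely generate a subgroup, because no letter $v^\pm$ cancels in a reduced product of them. So the original label is trivial, and hence well-bracketed. ∎

**Queue automata.** Both PSPACE lower bounds start from the same problem. The input is a number $n\ge1$ in unary and a finite automaton with a queue of $n$ bits. Each transition removes a specified bit $x$ at the front and appends a specified bit $y$. The question is whether the automaton can get from its initial to its final state, with queue content $0^n$ at both ends. This problem is PSPACE-hard, as one can simulate a linear bounded automaton by rotating its tape through the queue.

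A path with labels $(x_1,y_1),\dots,(x_m,y_m)$ is such a run exactly when the words
$$R=x_1\cdots x_m0^n\qquad\text{and}\qquad W=0^ny_1\cdots y_m$$
are equal. Our valence systems guess a path and work in $m+2n$ *rounds*. Round $j$ first reads $R_{j-n}$, if $j>n$, and then writes $W_j$, if $j\le m+n$. So there are $n$ fixed initial rounds, one round per transition, and $n$ fixed final rounds. It remains to encode reading and writing so that the resulting word is $k$-scoped exactly when $R=W$.

**Proposition 7.2.** *Suppose $\Gamma$ has distinct adjacent vertices $u,v$, where $u$ is compatible with itself. Then $\mathsf{BSREACH}(\Gamma)$ is PSPACE-hard.*

*Proof.* For an integer $e$, let $u^e$ consist of $|e|$ copies of $u^+$ or $u^-$, according to the sign of $e$. The *slot* $[e]=u^+u^-u^e\,v^+v^-$ consists of two contexts, with residues $u^e$ and $\varepsilon$. We encode

- writing the bit $b$ by $[1+b]\,[3-2b]$,
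- reading the bit $b$ by $[-(1+b)]\,[-(3-2b)]$, and
- an omitted read or write by $[0]\,[0]$.

Then $W_j$ occupies slots $4j-1$ and $4j$, and $R_j$ comes exactly $d=4n-2$ slots later. Set $k=2d$ if $u$ and $v$ share a class, and $k=d$ otherwise. In either case, the scope bound allows an arc to span at most $d$ slots.

If $R=W$, match the residue of each writing slot with the one $d$ slots later. All arcs have vertex $u$, so this matching is valid.

Conversely, suppose the word is $k$-scoped. For every $s$, the residues of the first $s$ slots contain at most as many $u^+$ as those of the first $s+d$ slots contain $u^-$. Assume inductively that $R_i=W_i$ for $i<j$. Taking $s=4j-1$ and $s=4j$ gives
$$1+W_j\le1+R_j\qquad\text{and}\qquad 4-W_j\le4-R_j .$$
Hence $R_j=W_j$. ∎

**Proposition 7.3.** *If $\mathcal G$ contains all cliques without loops, or all cliques with every vertex looped, then $\mathsf{BSREACH}_k(\mathcal G)$ is PSPACE-hard for all $k\ge1$.*

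*Proof.* Take a clique with a vertex $v$ and vertices $a_{j,b}$, where $b\in\{0,1\}$ and the index $j$ is taken modulo $n$. Put $\sharp=v^+v^-$. In round $j$, we encode writing $b$ and reading $b$ by
$$a_{j,b}^+\,\sharp\qquad\text{and}\qquad a_{j,b}^-\,\sharp\,(a_{j,b}^+a_{j,b}^-\,\sharp)^k,$$
respectively.

If $R=W$, match the letter written in round $j$ with the letter read in round $j+n$. These arcs span distance $1$, and crossing arcs have distinct vertices.

Conversely, suppose the word is $k$-scoped. After a reading letter come $k$ contexts of its class with empty residue, so its partner lies to the left. For each index, writing and reading letters alternate, starting with a write. By induction, each reading letter is therefore matched with the latest writing letter of the same index. Hence $R=W$. ∎

*Proof of Theorems 4.1 and 4.2.* The upper bounds are Propositions 6.1–6.3, and P-hardness is Proposition 7.1.

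In item 3 of Theorem 4.1, some graph has distinct adjacent vertices $u,v$. The vertex $u$ is compatible with itself if it is looped or the convention is relaxed, so Proposition 7.2 applies.

In item 3 of Theorem 4.2, the class contains arbitrarily large cliques. In each of them, at least half the vertices are looped or at least half are unlooped. Induced subgraphs of cliques are strongly induced, so Proposition 7.3 applies. ∎

## 8 Conclusion

Scope-bounded reachability always has witnesses whose residues have polynomial length. A direct simulation therefore decides it in PSPACE, and the smaller upper bounds come from storing the same lists more compactly.

**Open problem: the strict convention.** Let $k$ be part of the input, and let $\Gamma$ have edges between distinct vertices, none of which touches a looped vertex. Under the strict convention, $\mathsf{BSREACH}(\Gamma)$ is in NL if $\Gamma$ is a clique (Proposition 4.3), whereas it is PSPACE-complete for the graph of two binary stacks [7]. We do not know the complexity for every graph of this kind.
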